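\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\Tm}{\mathcal T^{\rm(min)}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\eps}{\varepsilon}

\title{Necessary and Sufficient Lyapunov Conditions for Conservativity of Minimal Quantum Dynamical Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

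\begin{document}
\maketitle

\noindent{\bf Abstract.} The criterion of Chebotarev and Fagnola deduces conservativity of a minimal quantum dynamical semigroup from an inequality $\cL(C)\le bC$, where $C$ dominates the dissipative part $\Phi$ of the generator. We show that $\Phi\le Me^{a\sqrt C}$ is enough and that this order of growth is optimal. If $C$ has compact resolvent, no bound on $\Phi$ is needed, and in this form the condition is also necessary. Finally, an arbitrary quantum dynamical semigroup admitting such an operator is the minimal semigroup of a generator in Lindblad form.

\section{Introduction}

Let $h$ be a Hilbert space and $\B(h)$ the algebra of its bounded operators. A quantum dynamical semigroup (q.d.s.) is a weak$^*$ continuous semigroup $\T=(\T_t)_{t\ge0}$ of normal, completely positive contractions of $\B(h)$. It is called \emph{conservative} when it fixes the identity $I$, that is, when the evolution of states loses no probability.

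Models of open quantum systems are usually specified by a formal generator
\begin{equation}\label{formal}
\cL(X)=G^*X+XG+\sum_{\ell}L_\ell^*XL_\ell,\qquad
G=-iH-\tfrac12\Phi,\qquad \Phi=\sum_\ell L_\ell^*L_\ell .
\end{equation}
Davies \cite{Da} attached to \eqref{formal} a minimal q.d.s. With unbounded coefficients this semigroup may perform infinitely many jumps in a finite time. It is then not conservative, although $\cL(I)=0$.

Exact conditions for conservativity are known (see \cite{Ch,Wo}), but they are hard to verify on the coefficients. The usual practical test is that of Chebotarev and Fagnola \cite{CF} (see also Holevo \cite{Ho}). It asks for a positive self-adjoint operator $C$ such that, formally,
\begin{equation}\label{CF}
\cL(C)\le bC,\qquad\qquad \Phi\le C .
\end{equation}
Bahn, Ko and Park \cite{BKP} weakened the first inequality under an additional assumption and kept the second. Criteria for polynomial bosonic generators were given in \cite{CS} and \cite{GMR}. The latter paper uses compact embeddings and a drift inequality for an unbounded sequence of powers of the number operator.

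For Markov chains on a countable set the picture is complete. A drift inequality for a function tending to infinity excludes explosion (a test of Khasminskii type, see Chen \cite{Chen}), and Spieksma \cite{Sp} proved the converse. In the quantum case van Luijk \cite{vL} studied the semigroups that satisfy $\T_t(C)\le e^{bt}C$ for a reference Hamiltonian $C$, which he calls energy-limited. He suggested that this property is equivalent to the absence of escape to infinity. He also asked whether it forces the generator to have the standard form \eqref{formal}, which can fail for a general q.d.s. \cite{SHW}.

We prove the following results.
\begin{enumerate}
\item The second inequality in \eqref{CF} can be replaced by $\Phi\le Me^{a\sqrt C}$, with arbitrary constants $a$ and $M$ (Theorem \ref{exp}). This is optimal: for a non-decreasing function $g\ge1$, the inequalities $\cL(C)\le bC$ and $\Phi\le g(C)$ guarantee conservativity if and only if $\log g(x)=O(\sqrt x)$ (Theorem \ref{sharp}).
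\item A minimal q.d.s. is conservative \emph{if and only if} $\cL(C)\le bC$ for some $C$ with compact resolvent (Theorem \ref{iff}). No relation between $C$ and $\Phi$ or $H$ is required.
\item Every q.d.s. satisfying $\T_t(C)\le e^{bt}C$ for some $C$ with compact resolvent is the minimal semigroup of a generator \eqref{formal} (Theorem \ref{standard}). This answers van Luijk's question for reference Hamiltonians with discrete spectrum, and gives an intrinsic description of the conservative standard semigroups.
\end{enumerate}

The first result rests on a commutator estimate proved in Section 3, the second on a recursive construction of compact subsolutions, and the third on a fixed point argument. As in \cite{CF}, the operators $L_\ell$ need not be closable. Section 7 contains the example proving optimality, and an example covered by our conditions but not by those of \cite{CF} or \cite{BKP}, whatever the choice of $C$.

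\section{The minimal quantum dynamical semigroup}

The space $h$ is complex and separable, and scalar products are antilinear in the first variable. For bounded $X$ we write $X[u]=\ip u{Xu}$. For a positive self-adjoint operator $C$ we put $C[v,u]=\ip{C^{1/2}v}{C^{1/2}u}$ and $C[u]=C[u,u]$ on $D(C^{1/2})$, and $C[u]=+\infty$ elsewhere. Inequalities between positive operators are pointwise inequalities between these lower semicontinuous functions. An operator $X$ in $h$ acts in any tensor product $\mathsf k\otimes h$ as $1\otimes X$, and keeps its name there.

Let $C_\eps=C(I+\eps C)^{-1}$. If $\Lambda$ is a normal completely positive map with Kraus decomposition $\Lambda(X)=\sum_jA_j^*XA_j$, we define
\[
\Lambda(C)[u]=\sup_{\eps>0}\Lambda(C_\eps)[u]=\sum_jC[A_ju].
\]
The last expression shows that $\Lambda$ may be applied to sums of such functions and to inequalities between them.

The coefficients of the generator are subject to the assumption of \cite{CF}.

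\medskip
{\bf A} -- {\sl $G$ generates a strongly continuous contraction semigroup $P=(P(t))_{t\ge0}$ in $h$. The operators $L_\ell$, $\ell\ge1$, are defined on $D(G)$, and the column $Lu=(L_\ell u)_{\ell\ge1}\in\ell^2\otimes h$ satisfies
\begin{equation}\label{A}
\|Lu\|^2=-2\re\ip u{Gu},\qquad u\in D(G).
\end{equation}}

We denote by {\bf A}$'$ the same assumption with $\le$ in place of $=$ in \eqref{A}. This variant is needed only for Section 6. In both cases $L$ is bounded for the graph norm of $G$.

For bounded self-adjoint $X$ and $u\in D(G)$ let $\cL(X)[u]=2\re\ip{Xu}{Gu}+X[Lu]$. For the same $X$ and $u$, consider the equations
\begin{align}
\T_t(X)[u]&=X[u]+\int_0^t\cL(\T_s(X))[u]\,ds,\label{master}\\
\T_t(X)[u]&=X[P(t)u]+\int_0^t\T_{t-s}(X)[LP(s)u]\,ds,\label{mild}
\end{align}
and, for $\lambda>0$, the maps
\[
\cP_\lambda(X)[u]=\int_0^\infty e^{-\lambda s}X[P(s)u]\,ds,\qquad
\Q_\lambda(X)[u]=\int_0^\infty e^{-\lambda s}X[LP(s)u]\,ds .
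\]
We use the following known facts; see \cite[Sections 2 and 3]{CF}, and \cite{Da,SHW} for {\bf A}$'$.

\begin{proposition}\label{known}
Suppose that {\bf A}$'$ holds.
\begin{itemize}
\item[\rm(a)] A q.d.s. solves \eqref{master} if and only if it solves \eqref{mild}. For $X\ge0$ the iterates $\T^{(n)}_t(X)$ of \eqref{mild}, started from zero, increase to a solution $\Tm_t(X)$. This defines the minimal q.d.s., and every q.d.s. solving \eqref{master} satisfies $\T_t(X)\ge\Tm_t(X)$ for $X\ge0$.
\item[\rm(b)] The maps $\cP_\lambda$ and $\Q_\lambda$ are normal and completely positive, and $\lambda\cP_\lambda(I)+\Q_\lambda(I)\le I$, with equality under {\bf A}. Moreover
\[
\int_0^\infty e^{-\lambda t}\Tm_t(X)\,dt=\sum_{k\ge0}\Q_\lambda^k(\cP_\lambda(X)),
\]
with strong convergence.
\item[\rm(c)] Under {\bf A}, for any fixed $\lambda>0$, the minimal q.d.s. is conservative if and only if $\Q_\lambda^k(I)\to0$ strongly as $k\to\infty$.
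\end{itemize}
\end{proposition}

\begin{definition}
{\rm Following \cite{SHW}, a q.d.s. is \emph{standard} if it is the minimal q.d.s. of some $G$, $L$ satisfying {\bf A}$'$.}
\end{definition}

\section{Lyapunov operators and a commutator estimate}

Given a self-adjoint operator $C\ge I$, let $h_1$ be the Hilbert space $D(C^{1/2})$ with scalar product $C[\cdot,\cdot]$. The inequality $\cL(C)\le bC$ will be understood as follows.

\medskip
{\bf L} -- {\sl A self-adjoint operator $C\ge I$ satisfies Condition {\bf L} with constant $b\ge0$ if there is a linear manifold $D\subset D(G)$ such that:

-- $D$, $G(D)$ and all $L_\ell(D)$ are contained in $h_1$,

-- $(\mu-G)(D)$ is dense in $h_1$ for some $\mu>b/2$,

-- for all $u\in D$ we have
\begin{equation}\label{drift}
2\re C[u,Gu]+C[Lu]\le b\,C[u].
\end{equation}}

\noindent{\bf Remark.} Condition {\bf C} of \cite{CF} requires that $D(G)$ be a core for $C^{1/2}$, that $L_\ell(D(G^2))\subset D(C^{1/2})$, and that \eqref{drift} hold on $D(G^2)$. It implies {\bf L} for $C+I$, with $D=D(G^2)$. We do not require $D(G)\subset h_1$, since for bounded $G$ this would force $C$ to be bounded.

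\medskip
The implication from (i) to (iii) below is essentially the a priori estimate of \cite[Proposition 4.2]{CF}; compare also \cite{vL}.

\begin{proposition}\label{equiv}
Suppose that {\bf A}$'$ holds, and let $C\ge I$ and $b\ge0$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $C$ satisfies {\bf L} with constant $b$,
\item[\rm(ii)] $P$ restricts to a strongly continuous semigroup in $h_1$, and \eqref{drift} holds on the domain of its generator $G_1$,
\item[\rm(iii)] $\Tm_t(C)\le e^{bt}C$ for all $t\ge0$.
\end{itemize}
In this case $L:D(G_1)\to\ell^2\otimes h_1$ is bounded for the graph norm of $G_1$, and $\Q_\lambda(C)\le C$ for $\lambda>b$.
\end{proposition}

\begin{proof}
Assume (i). Since $G$ is closed in $h$, the operator $G|_D$ has a closure $G_1\subset G$ in $h_1$. By \eqref{drift}, $G_1-b/2$ is dissipative in $h_1$. Hence the range of $\mu-G_1$ is closed, and so it equals $h_1$. By the Lumer--Phillips theorem $G_1$ generates a strongly continuous semigroup in $h_1$; density of its domain is automatic in a Hilbert space \cite[Chapter 1, Theorems 4.3 and 4.6]{Pa}. This semigroup is the restriction of $P$, because $G_1\subset G$. Inequality \eqref{drift} extends to $D(G_1)$ by lower semicontinuity, and it gives the boundedness of $L$. Thus (ii) holds. Conversely, (ii) gives (i) with $D=D(G_1)$.

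Assume (ii). Differentiating $e^{-bs}C[P(s)u]$ for $u\in D(G_1)$, we find
\begin{equation}\label{integrated}
e^{-bt}C[P(t)u]+\int_0^te^{-bs}C[LP(s)u]\,ds\le C[u].
\end{equation}
It follows by induction on $n$ that $\T_t^{(n)}(C_\eps)\le e^{bt}C$, first on $D(G_1)$ and then on $h_1$ by density. This proves (iii). In the same way \eqref{integrated} gives $\Q_\lambda(C_\eps)\le C$.

Assume (iii). Then $C[P(t)u]\le e^{bt}C[u]$. For $u\in h_1$ and $t\to0$ we have $P(t)u\to u$ in $h$ and $\limsup C[P(t)u]\le C[u]$, so the convergence holds in $h_1$. Let $u\in D(G_1)$. Apply \eqref{mild} to $C_{\eps'}$ with $\eps'<\eps$ and let $\eps'\to0$. This gives
\[
C[P(t)u]+\int_0^t\Tm_{t-s}(C_\eps)[LP(s)u]\,ds\le e^{bt}C[u].
\]
Subtracting $C[u]$, dividing by $t$, and letting first $t$ and then $\eps$ tend to $0$, we obtain \eqref{drift}.
\end{proof}

The next lemma is a Heinz inequality with a remainder term. Its proof uses the classical description of $C^{1/2}$ through the energy of a harmonic extension, as in the trace method of \cite{LM}.

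\begin{lemma}\label{comm}
Let $B,B'\ge I$ be self-adjoint operators in Hilbert spaces $h,h'$. Let $V:h\to h'$ be a contraction that maps $D(B)$ into $D(B')$ with $\|B'Vu\|\le\|Bu\|$. Then, for $u\in D(B)$ and $y>0$,
\[
\|Ve^{-yB}u-e^{-yB'}Vu\|^2\le y\,\bigl(B[u]-B'[Vu]\bigr).
\]
\end{lemma}

\begin{proof}
Put $U(x)=Ve^{-xB}u$ for $x\ge0$, and $r=U'+B'U$. The functions $U'$ and $B'U$ are continuous, with norms at most $\|Be^{-xB}u\|$. Moreover $2\re\ip{U'}{B'U}$ is the derivative of $B'[U]$, which vanishes at infinity. Hence
\[
\int_0^\infty\|r\|^2dx\le2\int_0^\infty\|Be^{-xB}u\|^2dx-B'[Vu]=B[u]-B'[Vu].
\]
On the other hand $U(y)-e^{-yB'}U(0)=\int_0^ye^{-(y-x)B'}r(x)\,dx$. The Schwarz inequality completes the proof.
\end{proof}

\section{Sufficient conditions for conservativity}

The proof in \cite{CF} shows that $\sum_k\Q_\lambda^k(I)$ converges on a dense set. It is enough to control a smaller operator than $I$.

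\begin{lemma}\label{basic}
Suppose that {\bf A}$'$ and {\bf L} hold, and let $\lambda>b$. Let $S\ge0$ be a bounded operator such that $\Q_\lambda^k(S)[u]\to0$ for all $u\in h_1$. Assume that for every $\eps>0$ there is a constant $c_\eps$ with $I\le c_\eps S+\eps C$. Then $\Q_\lambda^k(I)\to0$ strongly.
\end{lemma}

\begin{proof}
By Proposition \ref{equiv}, $\Q_\lambda^k(I)\le c_\eps\Q_\lambda^k(S)+\eps C$. Thus $\limsup_k\Q^k_\lambda(I)[u]\le\eps C[u]$ for every $\eps$. The positive contractions $\Q_\lambda^k(I)$ therefore tend to zero on the dense set $h_1$, and hence strongly.
\end{proof}

Let $\chi_r$ denote the spectral projection of $C$ for the interval $[1,r]$.

\begin{theorem}\label{compact}
Suppose that {\bf A}$'$ and {\bf L} hold and that
\begin{equation}\label{unif}
\lim_{t\to0}\|(P(t)-I)\chi_r\|=0\qquad\text{for every }r.
\end{equation}
Then $\Q_\lambda^k(I)\to0$ strongly for $\lambda>b$. Under {\bf A} the minimal q.d.s. is therefore conservative. Condition \eqref{unif} holds if $C$ has compact resolvent, and also if $D(C^n)\subset D(G)$ for some $n$.
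\end{theorem}

\begin{proof}
Fix $r$, and choose $\tau>0$ with $\|(P(t)-I)\chi_r\|\le1/2$ for $t\le\tau$. Since $\|u-\chi_ru\|^2\le C[u]/r$, for these $t$ we have
\[
\|u\|\le\|P(t)u\|+\tfrac12\|u\|+2(C[u]/r)^{1/2}.
\]
Hence $\|u\|^2\le8\|P(t)u\|^2+32\,C[u]/r$. Averaging over $[0,\tau]$ gives
\[
I\le8\tau^{-1}e^{\lambda\tau}\cP_\lambda(I)+32r^{-1}C .
\]
By Proposition \ref{known}(b), $\Q_\lambda^k(\cP_\lambda(I))\to0$. So Lemma \ref{basic} applies with $S=\cP_\lambda(I)$.

If $C$ has compact resolvent, then $\chi_r$ has finite rank. If $D(C^n)\subset D(G)$, then $G\chi_r$ is bounded by the closed graph theorem. In both cases \eqref{unif} follows.
\end{proof}

We now drop all assumptions on the spectrum of $C$ and on the Hamiltonian part of $G$. Put $R_n=n(n-G)^{-1}$ and, as in \cite{CF}, $F_n=(LR_n)^*LR_n$. The following theorem contains Theorems 4.3 and 4.4 of \cite{CF}, in which $C$ stands in place of $Me^{a\sqrt C}$.

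\begin{theorem}\label{exp}
Suppose that {\bf A} and {\bf L} hold. Assume that, for some constants $a,M>0$, one of the following conditions is fulfilled:
\begin{itemize}
\item[\rm(a)] $F_n\le Me^{a\sqrt C}$ for all $n\ge1$,
\item[\rm(b)] there is a positive self-adjoint operator $\Phi$ such that $\Phi[u]=\|Lu\|^2$ for $u\in D(G)$ and $\Phi\le Me^{a\sqrt C}$.
\end{itemize}
Then the minimal q.d.s. is conservative.
\end{theorem}

\begin{proof}
Let $B=C^{1/2}$ and $E=e^{-aB/2}$. We first show that, for $u\in D(G_1)$,
\begin{equation}\label{key}
\|ELu\|^2\le2M\|u\|^2+a\,\Delta[u],\qquad
\Delta[u]=b\,B[u]-2\re\ip{Bu}{Gu}-B[Lu].
\end{equation}
For $n>b$ define $V_n:h\to h\oplus(\ell^2\otimes h)$ by
\[
V_nv=\bigl((1-b/n)^{1/2}R_nv,\ n^{-1/2}LR_nv\bigr).
\]
If $v\in h_1$, then $w=R_nv$ belongs to $D(G_1)$ and $v=w-Gw/n$. By \eqref{drift},
\[
C[v]\ge C[w]-\tfrac2n\re C[w,Gw]\ge(1-\tfrac bn)C[w]+\tfrac1nC[Lw]=C[V_nv].
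\]
The same computation with \eqref{A} shows that $V_n$ is a contraction. Apply Lemma \ref{comm} with $y=a/2$, and keep only the second component on the left. We obtain
\[
\|LR_nEu-ELR_nu\|^2\le\tfrac a2\Bigl(n\bigl(B[u]-B[R_nu]\bigr)+b\,B[R_nu]-B[LR_nu]\Bigr).
\]
Since $u\in D(G_1)$, we have $n(R_nu-u)\to Gu$ in $h_1$ and $LR_nu\to Lu$ in $\ell^2\otimes h_1$. Thus the right-hand side tends to $\frac a2\Delta[u]$. The sequence $LR_nEu$ is therefore bounded, and it has a weak cluster point $\xi$ with
\[
\|\xi-ELu\|^2\le\tfrac a2\Delta[u].
\]
To prove \eqref{key} it remains to check that $\|\xi\|^2\le M\|u\|^2$. In case (a) this is clear, because $F_n[Eu]\le M\|u\|^2$. In case (b) we can write $L=W\Phi^{1/2}$ on $D(G)$, with $W$ a contraction. The sequence $\Phi^{1/2}R_nEu$ is bounded and $R_nEu\to Eu$. As $\Phi^{1/2}$ is closed, that sequence converges weakly to $\Phi^{1/2}Eu$. Hence $\xi=W\Phi^{1/2}Eu$ and $\|\xi\|^2\le\Phi[Eu]\le M\|u\|^2$.

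Now fix $\lambda>b$. Replace $u$ by $P(s)u$ in \eqref{key}, multiply by $e^{-\lambda s}$ and integrate. An integration by parts gives
\[
\int_0^\infty e^{-\lambda s}\Bigl(b\,B[P(s)u]-\frac d{ds}B[P(s)u]\Bigr)ds\le B[u],
\]
and so
\begin{equation}\label{tele}
\Q_\lambda(E^2)+a\,\Q_\lambda(B)\le2M\,\cP_\lambda(I)+aB
\end{equation}
on $D(G_1)$. The left-hand side is lower semicontinuous and the right-hand side is continuous on $h_1$, so \eqref{tele} holds on $h_1$. Since $\Q_\lambda^k(B)\le\Q_\lambda^k(C)\le C$, the Kraus operators of $\Q^k_\lambda$ leave $h_1$ invariant. We may thus apply $\Q_\lambda^k$ to \eqref{tele}, and all terms stay finite on $h_1$. Summing over $k$, the terms containing $B$ telescope, and Proposition \ref{known}(b) yields
\[
\sum_{k\ge1}\Q_\lambda^k(E^2)[u]\le2M\lambda^{-1}\|u\|^2+a\,B[u],\qquad u\in h_1 .
\]
Finally $I\le e^{a\sqrt r}E^2+C/r$ for every $r>0$. The result follows from Lemma \ref{basic} with $S=E^2$.
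\end{proof}

\section{A necessary and sufficient condition}

We shall construct a Lyapunov operator as a sum of bounded supersolutions that are close to $I$ at infinity and small on given vectors. This scheme is familiar from Markov chains (compare \cite{Sp}), where stopping times provide the supersolutions. Here they are provided by the next proposition. The map $J$ in its proof is a discounted version of the exit map of \cite{SHW}.

\begin{proposition}\label{super}
Suppose that {\bf A} holds, and fix $\lambda>0$ and $k\ge1$. There are operators $0\le X^{(m)}\le I$ such that $I-X^{(m)}$ is compact, $\cL(X^{(m)})\le\lambda X^{(m)}$ on $D(G)$, and $X^{(m)}\to\Q_\lambda^k(I)$ strongly as $m\to\infty$.
\end{proposition}

\begin{proof}
Let $\mathsf H=L^2(0,\infty)$ and $(\theta_tf)(s)=f(s+t)$. Let $A$ be the self-adjoint operator of the form
\[
A[f]=\int_0^\infty\bigl(|f'(s)|^2+s|f(s)|^2\bigr)ds,\qquad f\in H^1(0,\infty),\quad \sqrt s\,f\in\mathsf H .
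\]
It has compact resolvent, and $A[\theta_tf]\le A[f]$. The operators $z_m=(1+A/m)^{-1}$ are compact and converge strongly to $1$. The formula
\[
(1-z_m)[f]=\min_{w}\bigl(A[w]/m+\|f-w\|^2\bigr)
\]
shows that
\begin{equation}\label{shift}
\theta_t^*(1-z_m)\theta_t\le1-z_m .
\end{equation}

Define $O:h\to\mathsf H\otimes h$ and $J:h\to\mathsf H\otimes\ell^2\otimes h$, first on $D(G)$, by
\[
(Ou)(s)=\lambda^{1/2}e^{-\lambda s/2}P(s)u,\qquad (Ju)(s)=e^{-\lambda s/2}LP(s)u .
\]
Then $O^*O=\lambda\cP_\lambda(I)$ and $J^*(1\otimes1\otimes X)J=\Q_\lambda(X)$, so $O^*O+J^*J=I$. Both maps intertwine $e^{-\lambda t/2}P(t)$ with $\theta_t\otimes1$.

Let $p_m$ and $q_m$ be finite rank projections increasing to the identity in $h$ and in $\ell^2$. Omitting the index $m$, set $Z_0=0$ and
\[
Z_{j+1}=O^*(z\otimes p)O+J^*(z\otimes q\otimes Z_j)J .
\]
By induction the $Z_j$ are compact and $0\le Z_j\le Z_{j+1}\le I$. The operators $X_j=I-Z_j$ satisfy
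\[
X_{j+1}=N_j+\Q_\lambda(X_j),\qquad
N_j=O^*(1-z\otimes p)O+J^*\bigl((1-z\otimes q)\otimes Z_j\bigr)J .
\]
Write $1-z\otimes p=(1-z)\otimes p+1\otimes(1-p)$, and likewise for $q$. Then \eqref{shift} gives $e^{-\lambda t}P(t)^*N_jP(t)\le N_j$. Consequently, for $u\in D(G)$,
\[
e^{-\lambda t}X_{j+1}[P(t)u]\le X_{j+1}[u]-\int_0^te^{-\lambda s}X_j[LP(s)u]\,ds .
\]
Differentiating at $t=0$ and using $X_{j+1}\le X_j$, we get $\cL(X_{j+1})\le\lambda X_{j+1}$.

As $m\to\infty$ with $j$ fixed, $N_j\to0$ strongly. Hence $X_j\to\Q_\lambda^j(I)$ strongly, by induction on $j$. We take $X^{(m)}=X_k$.
\end{proof}

\begin{theorem}\label{iff}
Suppose that {\bf A} holds. The following are equivalent:
\begin{itemize}
\item[\rm(i)] the minimal q.d.s. is conservative,
\item[\rm(ii)] some operator with compact resolvent satisfies {\bf L},
\item[\rm(iii)] for every $b>0$, some operator with compact resolvent satisfies {\bf L} with constant $b$.
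\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Theorem \ref{compact}.

Assume (i), and let $(e_i)$ be an orthonormal basis of $h$. Use Propositions \ref{known}(c) and \ref{super} with $\lambda=b$, choosing first $k$ and then $m$. For each $n\ge1$ we find $0\le Y_n\le I$ such that $I-Y_n$ is compact, $\cL(Y_n)\le bY_n$, and $Y_n[e_i]\le2^{-n}$ for $i\le n$. The form
\[
C[u]=\|u\|^2+\sum_{n\ge1}Y_n[u]
\]
is lower semicontinuous and is finite on the span of the $e_i$. It therefore defines a self-adjoint operator $C\ge I$.

Let $C^{(N)}=I+Y_1+\dots+Y_N$. This operator differs from $(N+1)I$ by a compact operator, and $C\ge C^{(N)}$. Hence the spectral projection $\chi_N$ of $C$ has finite rank for every $N$, and $C$ has compact resolvent.

The bounded operator $C^{(N)}$ satisfies {\bf L} with $D=D(G)$. So $\Tm_t(C^{(N)})\le e^{bt}C$ by Proposition \ref{equiv}. Monotone convergence gives $\Tm_t(C)\le e^{bt}C$, and (iii) follows from the same proposition.
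\end{proof}

\section{The standard form of the generator}

In this section $\T$ is an arbitrary q.d.s., and no operators $G$, $L$ are given. We suppose only that there is a self-adjoint operator $C\ge I$ with compact resolvent such that
\begin{equation}\label{EL}
\T_t(C)\le e^{bt}C,\qquad t\ge0,
\end{equation}
for some $b\ge0$. After rescaling $C$, we may fix a unit vector $e$ with $Ce=e$.

We write $K\prec\T_t$ if the map $X\mapsto\T_t(X)-K^*XK$ is completely positive. Such an operator $K$ is a contraction, and $C[Ku]\le e^{bt}C[u]$. If $K\prec\T_s$ and $K'\prec\T_t$, then $KK'\prec\T_{s+t}$. The relation is also preserved when $K$ converges strongly and $t$ converges. If $\T_t(X)=\sum_jA_j^*XA_j$, then $K=\sum_j\eta_jA_j$ has norm at most $\|\eta\|_{\ell^2}$, and $K\prec\T_t$ whenever $\|\eta\|_{\ell^2}\le1$.

The main step is to find the semigroup $P$. We begin with a discrete version of a vector in the domain of its generator.

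\begin{lemma}\label{fixed}
There is a constant $c$ such that, for all small $\delta>0$, there exist $K_\delta\prec\T_\delta$ and $v_\delta\in h$ with
\[
C[v_\delta]\le4,\qquad \ip e{v_\delta}\ge3/4,\qquad \|K_\delta v_\delta-v_\delta\|\le c\,\delta .
\]
\end{lemma}

\begin{proof}
Let $\Pi=\kb ee$ and $\omega=1/100$. As $t\to0$ we have $\T_t(\Pi)\to\Pi$ weakly. Since $C^{-1/2}$ is compact, there is $\tau>0$ with
\[
\pm(\T_t(\Pi)-\Pi)\le\omega C,\qquad t\le\tau .
\]
The operator $X=\tau^{-1}\int_0^\tau\T_t(\Pi)\,dt$ satisfies
\begin{equation}\label{X}
\pm(X-\Pi)\le\omega C,\qquad\|\T_\delta(X)-X\|\le\delta/\tau .
\end{equation}
Fix $\lambda\ge\max\{b,4/(\omega\tau)\}$. Let $\delta\le\min\{\tau,1/(2\lambda)\}$ and put $s_0=1-\lambda\delta$, so that $s_0e^{b\delta}\le1$. Let $(A_j)$ be Kraus operators of $\T_\delta$.

The set $\mathcal K=\{v:C[v]\le4\}$ is convex and compact in $h$. For $v\in\mathcal K$ with $\re\ip ev\ge1/2$, define $\beta(v)>0$ and $K_v$ by
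\[
\beta(v)^2=\sum_j|\ip e{A_jv}|^2=\T_\delta(\Pi)[v]\ge|\ip ev|^2-4\omega,\qquad
K_v=\frac1{\beta(v)}\sum_j\overline{\ip e{A_jv}}\,A_j .
\]
Then $K_v\prec\T_\delta$, the map $v\mapsto K_v$ is norm continuous, and $\ip e{K_vv}=\beta(v)$.

Let $\zeta:\mathbb R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[3/4,\infty)$. Put $s(v)=s_0\,\zeta(\re\ip ev)$ and
\[
F(v)=(1-s(v))\,e+s(v)K_vv,
\]
with $F(v)=e$ when $s(v)=0$. The map $F$ is continuous on $\mathcal K$. It maps $\mathcal K$ into itself, since $2e^{b\delta/2}-1\le e^{b\delta}$ gives
\[
C[F(v)]^{1/2}\le1+s(v)(2e^{b\delta/2}-1)\le2 .
\]
By Schauder's theorem $F$ has a fixed point $v$. Write $s=s(v)$. If $s=0$, then $v=e$ and so $s=s_0$, which is absurd. Thus $s>0$. With $K=K_v$ and $\beta=\beta(v)$, we have
\begin{equation}\label{fp}
v=(1-s)e+sKv,\qquad \alpha:=\ip ev=1-s+s\beta>1/2 .
\end{equation}

We claim that $\alpha>3/4$. Suppose not. From $\beta^2\ge\alpha^2-4\omega$ we get $\beta\ge\alpha-8\omega$. Then \eqref{fp} gives $(1-s)(1-\alpha)\le8\omega$, whence $s\ge1/2$. Consider the positive trace class operators
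\[
\sigma=\sum_j\kb{A_jv}{A_jv}-\kb{Kv}{Kv},\qquad
\rho=\frac1s\kb{e-v}{e-v}+\frac s{1-s}\,\sigma .
\]
The choice of $K$ gives $\sigma[e]=0$, and so $\Tr(\Pi\rho)=(1-\alpha)^2/s$. For bounded self-adjoint $Y$, \eqref{fp} implies
\[
s\,Y[Kv]=Y[v]-(1-s)Y[e]+\frac{1-s}s\,Y[e-v].
\]
Therefore
\begin{equation}\label{id}
\Tr(Y\rho)=Y[e]+\frac{s\,\T_\delta(Y)[v]-Y[v]}{1-s}
=Y[e]-Y[v]+\frac s{1-s}\bigl(\T_\delta(Y)-Y\bigr)[v].
\end{equation}
Take $Y=C_\eps$ in the first equality and let $\eps\to0$. Since $se^{b\delta}\le1$, we get $\Tr(C\rho)\le1$. Now take $Y=X$, and use \eqref{X} together with $1-s\ge\lambda\delta$ and $\|v\|^2\le4$:
\[
2(1-\alpha)^2+\omega\ge\Tr(X\rho)\ge(1-\omega)-(\alpha^2+4\omega)-\omega .
\]
Thus $\alpha^2+2(1-\alpha)^2\ge1-7\omega$. This is impossible, because the left-hand side is at most $3/4$ for $\alpha\in[1/2,3/4]$. The claim is proved.

It follows that $s=s_0$. By \eqref{fp}, $Kv-v=\frac{1-s_0}{s_0}(v-e)$, and this vector has norm at most $6\lambda\delta$.
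\end{proof}

\begin{lemma}\label{unit}
There is a strongly continuous contraction semigroup $P$ in $h$ such that $P(t)\prec\T_t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Take $\delta=2^{-n}$. For dyadic $t>0$ and large $n$ we have $K_\delta^{t/\delta}\prec\T_t$. For $u\in h_1$ the vectors $K_\delta^{t/\delta}u$ are then bounded in $h_1$, and hence relatively compact in $h$. By a diagonal argument there is a subsequence along which $v_\delta\to v\ne0$ and $K_\delta^{t/\delta}\to P(t)$ strongly for every dyadic $t>0$. For dyadic times we obtain
\[
P(s+t)=P(s)P(t),\qquad P(t)\prec\T_t,\qquad\|P(t)v-v\|\le ct .
\]
Let $T$ be a weak cluster point of $P(t)$ as $t\to0$. If $u'\perp u$, then
\[
|\ip{u'}{P(t)u}|^2\le\T_t(\kb{u'}{u'})[u]\to0 .
\]
So every non-zero vector is an eigenvector of $T$, and $T$ is a multiple of $I$. Since $Tv=v$, we have $T=I$. Thus the contractions $P(t)$ converge to $I$ weakly, and hence strongly. The semigroup now extends by continuity to all $t\ge0$.
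\end{proof}

\begin{theorem}\label{standard}
Let $\T$ be a q.d.s. satisfying \eqref{EL} for some $C\ge I$ with compact resolvent. Then $\T$ is standard. More precisely, it is the minimal q.d.s. of operators $G$, $L$ that satisfy {\bf A}$'$ and for which $\Q_\lambda^k(I)\to0$ strongly when $\lambda>b$.
\end{theorem}

\begin{proof}
Let $G$ be the generator of the semigroup $P$ of Lemma \ref{unit}. As in Proposition \ref{equiv}, $P$ restricts to a strongly continuous semigroup in $h_1$. The domain $D$ of the generator of this restriction is dense in $h$ and invariant under $P$, so it is a core for $G$. Let $\T_*$ be the predual semigroup on the trace class, with generator $\cL_*$. For $u,v\in D$ put
\[
\sigma_t(u,v)=t^{-1}\bigl(\T_{*t}(\kb uv)-\kb{P(t)u}{P(t)v}\bigr).
\]
Then $\sigma_t(u,u)\ge0$, and
\[
\Tr(C\sigma_t(u,u))\le t^{-1}\bigl(e^{bt}C[u]-C[P(t)u]\bigr)
\]
stays bounded as $t\to0$. Since $C^{-1/2}$ is compact, the sets $\{\sigma\ge0:\Tr(C\sigma)\le r\}$ are relatively compact in trace norm. Hence, for $\rho=\kb uu$, the quotients $t^{-1}(\T_{*t}\rho-\rho)$ converge to some $\rho'$ along a sequence $t\to0$. Applying $\int_0^s\T_{*r}\,dr$ to this limit, we get $\T_{*s}\rho-\rho=\int_0^s\T_{*r}\rho'\,dr$. So $\rho\in D(\cL_*)$. By polarization $\sigma(u,v)=\lim_{t\to0}\sigma_t(u,v)$ exists for all $u,v\in D$, and
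\begin{equation}\label{gen}
\cL_*(\kb uv)=\kb{Gu}v+\kb u{Gv}+\sigma(u,v),\qquad
\Tr\sigma(u,u)\le-2\re\ip u{Gu}.
\end{equation}

Because $P(t)\prec\T_t$, each $\sigma_t(u,v)$ has the form $\sum_j\kb{A_ju}{A_jv}$, with operators $A_j$ depending only on $t$. Therefore $((y,v),(x,u))\mapsto\ip x{\sigma(u,v)y}$ is a positive definite kernel on $h\times D$. Write it as $\ip{\gamma(y,v)}{\gamma(x,u)}$, where the vectors $\gamma(x,u)$ are total in a Hilbert space $\mathsf k$. The map $\gamma$ is antilinear in $x$ and linear in $u$, and
\[
\|\gamma(x,u)\|^2\le2\|x\|^2\|u\|\,\|Gu\| .
\]
In particular $\mathsf k$ is separable. Choose an orthonormal basis $(f_\ell)$ of $\mathsf k$ and define $L_\ell$ on $D$ by $\ip x{L_\ell u}=\ip{f_\ell}{\gamma(x,u)}$. Then $\sigma(u,v)=\sum_\ell\kb{L_\ell u}{L_\ell v}$. By \eqref{gen}, the operators $L_\ell$ extend by continuity to $D(G)$ and satisfy {\bf A}$'$. Moreover $\T$ solves \eqref{master}, first for $u\in D$ and then for $u\in D(G)$.

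By minimality, $\Tm_t(C)\le\T_t(C)\le e^{bt}C$. Proposition \ref{equiv} and Theorem \ref{compact} then give $\Q_\lambda^k(I)\to0$ for $\lambda>b$. Let $X\ge0$ and $\R_\lambda(X)=\int_0^\infty e^{-\lambda t}\T_t(X)\,dt$. The Laplace transform of \eqref{mild} reads $\R_\lambda(X)=\cP_\lambda(X)+\Q_\lambda(\R_\lambda(X))$. Iterating,
\[
\R_\lambda(X)=\sum_{j<k}\Q_\lambda^j(\cP_\lambda(X))+\Q_\lambda^k(\R_\lambda(X)),
\]
and the last term tends to zero. So $\T$ and $\Tm$ have the same resolvent, and they coincide.
\end{proof}

\begin{corollary}
A conservative q.d.s. is standard if and only if it satisfies \eqref{EL} for some $C\ge I$ with compact resolvent.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{standard}. If $\T$ is standard and conservative, then \eqref{master} with $X=I$ shows that {\bf A} holds. Theorem \ref{iff} and Proposition \ref{equiv} then provide $C$.
\end{proof}

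\noindent{\bf Remark.} Some assumption on the spectrum of $C$ is unavoidable here, since $C=I$ satisfies \eqref{EL} for every q.d.s., including the non-standard ones of \cite{SHW}.

\section{Examples}

\subsection{Optimality of the exponential bound}

For a Markov chain it suffices that the jump rates be bounded on each sublevel set of the Lyapunov function \cite{Chen}. Thus a bound $\Phi\le g(C)$ is enough there for any non-decreasing $g$. We show that in the quantum case Theorem \ref{exp} is the limit. The building block is a matrix model in which a state of small energy decays quickly through levels of very high energy. Matrices of the form \eqref{cauchy} below are known from balanced realizations of linear systems \cite{Ob}.

In this subsection $g:[0,\infty)\to[1,\infty)$ is non-decreasing and
\begin{equation}\label{fast}
\limsup_{x\to\infty}x^{-1/2}\log g(x)=\infty .
\end{equation}

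\begin{lemma}\label{block}
For all $\kappa,\xi>0$ there are, in some finite-dimensional Hilbert space, operators $G^0$ and $C^0\ge0$, a vector $\phi$ and a unit vector $f$ such that
\begin{gather*}
G^0+G^{0*}=-\kb\phi\phi,\qquad C^0G^0+G^{0*}C^0\le0,\qquad \kb\phi\phi\le g(C^0),\\
G^0f=-\kappa f,\qquad C^0[f]\le4\xi^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $2\kappa e^{-\xi/(2\eta)}\le1/2$. By \eqref{fast} and monotonicity there is an integer $m$ with $m\eta>\xi$ and $g(m^2\eta^2)\ge2\kappa me^{8m}$. Put $x_0=-\xi$ and, for $1\le j\le m$, put $x_j=(m+j)\eta$ and $z_j=x_j-\eta/2$. Define real numbers $y_j$ by the partial fraction expansion
\[
\psi(x):=\frac{x_0}{x+x_0}\prod_{k=1}^m\frac{1-x/z_k}{1+x/x_k}=\sum_{j=0}^m\frac{x_jy_j}{x+x_j}.
\]
Evaluating at $0$ and at infinity, we find
\begin{equation}\label{sums}
\sum_jy_j=1,\qquad
\Bigl|\sum_jx_jy_j\Bigr|=\xi\prod_{k=1}^m\frac{x_k}{z_k}\le\xi\prod_{k=1}^m\frac{m+k}{m+k-1}=2\xi .
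\end{equation}

We now estimate $r_j=y_j/\psi(x_j)$. We have $\psi(x_0)\ge1/2$ and $y_0=\prod_k(1-\xi/z_k)/(1+\xi/x_k)$. Since $\xi<z_k\le2m\eta$, this gives $0<r_0\le2e^{-\xi/(2\eta)}$. For $j\ge1$, computing the residue at $-x_j$ gives
\[
r_j=\frac2{\eta x_j}\cdot\frac{x_j-\xi}{x_j+\xi}\cdot
\frac{\prod_{k=1}^m(z_k+x_j)(x_k+x_j)}{\prod_{1\le k\le m,\ k\ne j}(x_k-x_j)(z_k-x_j)} .
\]
For $k\ne j$ we have $(x_k-x_j)(z_k-x_j)\ge\eta^2(k-j)^2/2$. Also
\[
(j-1)!\,(m-j)!\ge2^{1-m}(m-1)!\ge2^{1-m}m^{-1}(m/e)^m .
\]
Hence
\[
0<r_j\le\frac{2^m(4m)^{2m}}{m\,\bigl((j-1)!\,(m-j)!\bigr)^2}\le\frac m4\,(128e^2)^m\le e^{8m}.
\]

In $\mathbb C^{m+1}$ let $\phi_j=(\kappa r_j)^{1/2}$, $C^0=\operatorname{diag}(x_j^2)$ and
\begin{equation}\label{cauchy}
G^0_{ij}=-\phi_i\phi_j\,\frac{x_j}{x_i+x_j},\qquad0\le i,j\le m .
\end{equation}
A direct computation gives
\[
G^0+G^{0*}=-\kb\phi\phi,\qquad C^0G^0+G^{0*}C^0=-\kb{\phi'}{\phi'},\qquad\phi'_j=x_j\phi_j .
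\]
The choice of $\eta$ and $m$ ensures that $\sum_j\phi_j^2/g(x_j^2)\le1$. So $\kb\phi\phi\le g(C^0)$ by the Schwarz inequality.

The vector $w_j=y_j/\phi_j$ satisfies $(G^0w)_i=-\phi_i\psi(x_i)=-\kappa w_i$. Evaluate the two identities above on $w$ and use \eqref{sums}. This gives $2\kappa\|w\|^2=1$ and $2\kappa\,C^0[w]\le4\xi^2$. We take $f=w/\|w\|$.
\end{proof}

\begin{theorem}\label{sharp}
Let $g$ satisfy \eqref{fast}. There are operators $G$, $L_\ell$ satisfying {\bf A}, an operator $C$ satisfying {\bf L} with $b=0$, and a positive self-adjoint operator $\Phi\le g(C)$ with $\Phi[u]=\|Lu\|^2$ on $D(G)$, such that the minimal q.d.s. is not conservative. The operator $C$ also satisfies Condition {\bf C} of {\rm\cite{CF}}.
\end{theorem}

\begin{proof}
For $n\ge1$ apply Lemma \ref{block} with $\kappa=n^2$ and $\xi=2^{-n}$, and attach the index $n$ to the resulting objects. Let $h$ be the direct sum of the spaces obtained, and let $u_n$ denote the components of $u\in h$. Put
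\[
d_n=1+\sum_{k>n}C_k^0[f_k],\qquad\omega_n=\|G_n^0\|+\|d_n+C_n^0\|,
\]
and define
\[
G=\bigoplus_n(G_n^0+i\omega_n),\quad C=\bigoplus_n(d_n+C_n^0),\quad
\Phi=\bigoplus_n\kb{\phi_n}{\phi_n},\quad L_nu=\ip{\phi_n}{u_n}f_{n+1}.
\]
Then {\bf A} holds, $\Phi[u]=\|Lu\|^2$ on $D(G)$, and $\Phi\le g(C)$. The choice of $\omega_n$ gives $D(G)\subset D(C)$. Since $D(G)$ contains the vectors with finitely many non-zero components, it is a core for $C^{1/2}$. As $C[f_{n+1}]=d_n$, for $u\in D(G^2)$ we have
\[
2\re C[u,Gu]\le-\sum_nd_n|\ip{\phi_n}{u_n}|^2=-C[Lu].
\]
Thus Condition {\bf C} of \cite{CF} holds, and so does {\bf L} with $D=D(G^2)$ and $b=0$.

On the other hand $P(t)f_n=e^{(i\omega_n-n^2)t}f_n$ and $|\ip{\phi_n}{f_n}|^2=2n^2$. Therefore
\[
\Q_\lambda^k(I)[f_1]=\prod_{n=1}^k\frac{2n^2}{\lambda+2n^2},
\]
which has a positive limit. By Proposition \ref{known}(c) the minimal q.d.s. is not conservative.
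\end{proof}

\subsection{A process at the edge of explosion}

Let $h$ have an orthonormal basis $(e_n)_{n\ge16}$, and let $q_n=n\log n\log\log n$. Define
\[
Ge_n=-\tfrac12q_ne_n,\qquad L_1e_n=\sqrt{q_n}\,e_{n+1},\qquad Ce_n=(\log\log n)\,e_n,
\]
and $L_\ell=0$ for $\ell\ge2$. This is a quantum version of a pure birth process. Since $\log\log(n+1)-\log\log n\le1/(n\log n)$, the operator $C$ satisfies {\bf L} with $b=1$, where $D$ is the span of the $e_n$. It has compact resolvent, so the minimal q.d.s. is conservative by Theorem \ref{compact}.

No choice of $C$ satisfies the hypotheses of \cite[Theorems 4.3 and 4.4]{CF} or of the main theorem of \cite{BKP}. Indeed, the proofs of those theorems show that $\sum_k(k+1)^{-1}\Q_\lambda^k(I)[u]<\infty$ for large $\lambda$ and for $u$ in a dense set. Here $\Q_\lambda^k(I)$ is diagonal, with entries
\[
\Q_\lambda^k(I)[e_n]=\prod_{j=n}^{n+k-1}\frac{q_j}{\lambda+q_j}\ge c_{n,\lambda}\,\bigl(\log\log(n+k)\bigr)^{-\lambda},\qquad c_{n,\lambda}>0 .
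\]
The series therefore diverges for every $\lambda>0$ and every $u\ne0$.

\begin{thebibliography}{99}

\bibitem{BKP} C.~Bahn, C.K.~Ko, Y.M.~Park: Remarks on sufficient conditions for conservativity of minimal quantum dynamical semigroups. arXiv:math-ph/0503047 (2005).

\bibitem{Ch} A.M.~Chebotarev: Sufficient conditions for dissipative dynamical semigroups to be conservative. {\sl Theor. Math. Phys.} {\bf 80} (1989), 804--818.

\bibitem{CF} A.M.~Chebotarev, F.~Fagnola: Sufficient conditions for conservativity of minimal quantum dynamical semigroups. {\sl J. Funct. Anal.} {\bf 153} (1998), 382--404. arXiv:funct-an/9711006.

\bibitem{CS} A.M.~Chebotarev, S.Yu.~Shustikov: Conditions sufficient for the conservativity of a minimal quantum dynamical semigroup. {\sl Mat. Zametki} {\bf 71} (2002), 761--781.

\bibitem{Chen} M.-F.~Chen: {\sl From Markov Chains to Non-Equilibrium Particle Systems.} Second edition, World Scientific, 2004.

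\bibitem{Da} E.B.~Davies: Quantum dynamical semigroups and the neutron diffusion equation. {\sl Rep. Math. Phys.} {\bf 11} (1977), 169--188.

\bibitem{GMR} P.~Gondolf, T.~M\"obus, C.~Rouz\'e: Energy preserving evolutions over Bosonic systems. arXiv:2307.13801 (2023).

\bibitem{Ho} A.S.~Holevo: Stochastic differential equations in Hilbert space and quantum Markovian evolution. In: {\sl Proceedings of the VII Japan--Russia Symposium}, World Scientific, 1996, 122--131.

\bibitem{LM} J.-L.~Lions, E.~Magenes: {\sl Non-Homogeneous Boundary Value Problems and Applications.} Vol.~I, Springer, 1972.

\bibitem{vL} L.~van Luijk: Energy-limited quantum dynamics. arXiv:2405.10259 (2024).

\bibitem{Ob} R.J.~Ober: Balanced realizations: canonical form, parametrization, model reduction. {\sl Int. J. Control} {\bf 46} (1987), 643--670.

\bibitem{Pa} A.~Pazy: {\sl Semigroups of Linear Operators and Applications to Partial Differential Equations.} Springer, 1983.

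\bibitem{SHW} I.~Siemon, A.S.~Holevo, R.F.~Werner: Unbounded generators of dynamical semigroups. arXiv:1707.02266 (2017).

\bibitem{Sp} F.M.~Spieksma: Countable state Markov processes: non-explosiveness and moment function. {\sl Probab. Engrg. Inform. Sci.} {\bf 29} (2015), 623--637.

\bibitem{Wo} C.P.~Wong: New approaches to honesty theory and applications in quantum dynamical semigroups. arXiv:1507.06880 (2015).

\end{thebibliography}
\end{document}
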